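\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\renewcommand{\qedsymbol}{$\dashv$}

\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\res}{\mathord{\restriction}}

\begin{document}
\title{Squares, Reflection, and Normal Covering Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambie-Hanson conjectured that, for every regular uncountable $\kappa$, a transitive, normal, uniform $\kappa$-covering matrix for $\kappa^+$ can exist while $\square_{\kappa,<\kappa}$ fails. We prove this from a Mahlo cardinal, which is optimal. We also determine the possible values of the least bound on the order types in such a matrix: they are $\kappa^2$ and the ordinal powers $\kappa^\delta$ with $\delta<\kappa^+$ of cofinality $\kappa$. The first value is equivalent to strong non-reflection. Relative to a weakly compact cardinal, each of the others is consistent with simultaneous reflection of fewer than $\kappa$ stationary sets.
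\end{abstract}
\maketitle

\section{Introduction}

Square principles build objects of size $\kappa^+$ out of small pieces, and stationary reflection tends to forbid such objects. Given a consequence of square, one wants to know how much of square it needs and how much reflection it can tolerate (see \cite{cfm} and \cite{hlh} for the case of weak squares). We address these questions for a class of covering matrices.

Covering matrices come from Viale's work on the Singular Cardinals Hypothesis \cite{viale} and were developed by Sharon and Viale \cite{sv}. For regular uncountable $\kappa$, Lambie-Hanson \cite{lh} studied $\kappa$-covering matrices for $\kappa^+$ that are at once transitive, normal, and uniform. We call these \emph{admissible}. He showed that $\square_{\kappa,<\kappa}$ provides one and that simultaneous reflection of $\kappa$ stationary sets rules them out \cite[Propositions 2.10 and 2.8]{lh}. His Theorem 2.20 uses a measurable cardinal to obtain an admissible matrix without $\square_{\kappa,<\kappa}$, provided that $\kappa$ is not inaccessible. He noted that this can also be done for supercompact $\kappa$ and conjectured that it can be done for all regular uncountable $\kappa$. The sequel \cite{lh2} contains further results on normal matrices, but we know of no later progress on the conjecture.

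We prove the conjecture, and lower the hypothesis to a Mahlo cardinal, in Theorem \ref{conj}. We also classify admissible matrices by order type. Let $\Theta_\kappa$ be the least ordinal that strictly bounds the order types of the entries of some admissible matrix. Theorem \ref{zfc} shows in ZFC that, if $\Theta_\kappa$ is defined, then it is $\kappa^2$ or $\kappa^\delta$ for some $\delta<\kappa^+$ of cofinality $\kappa$. The admissible matrices of \cite{lh} all have bound $\kappa^2$, and this case turns out to be equivalent to strong non-reflection. Theorem \ref{spectrum} shows that every other value can be forced from a Mahlo cardinal. By Theorem \ref{refl}, if we start with a weakly compact cardinal, then in the same models any fewer than $\kappa$ stationary subsets of $S^{\kappa^+}_{<\kappa}$ reflect simultaneously. So the number $\kappa$ in \cite[Proposition 2.8]{lh} is sharp. Both large cardinal hypotheses are optimal.

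Undefined notation follows \cite{jech}. Throughout, $\kappa$ is a regular uncountable cardinal, and \emph{small} means of cardinality less than $\kappa$. Exponentiation is ordinal exponentiation, except in the expression $\kappa^{<\kappa}$. We write $S^\lambda_\nu$ and $S^\lambda_{<\nu}$ for the sets of limit ordinals below $\lambda$ of cofinality $\nu$ and less than $\nu$, and $\acc(A)$ for the set of limit points of $A$ below $\sup A$. A set $A$ \emph{reflects} at $\beta$ if $\cf(\beta)>\omega$ and $A\cap\beta$ is stationary in $\beta$. Results of \cite{lh} are numbered as in its arXiv version.

\section{Covering Matrices}

\begin{definition}
A family $\D=\{D(j,\beta)\mid j<\kappa,\ \beta<\kappa^+\}$, whose members are called \emph{entries}, is a \emph{$\kappa$-covering matrix for $\kappa^+$} if:
\begin{enumerate}
\item for each $\beta$, the sequence $\langle D(j,\beta)\mid j<\kappa\rangle$ is $\subseteq$-increasing with union $\beta$;
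\item if $\alpha<\beta$ and $i<\kappa$, then $D(i,\alpha)\subseteq D(j,\beta)$ for some $j<\kappa$.
\end{enumerate}
It is \emph{transitive} if $\alpha\in D(j,\beta)$ implies $D(j,\alpha)\subseteq D(j,\beta)$. It is \emph{uniform} if, for each limit $\beta$, some $D(j,\beta)$ contains a club in $\beta$. The least ordinal greater than the order type of every entry is $\beta_\D$, and $\D$ is \emph{normal} if $\beta_\D<\kappa^+$. It is \emph{admissible} if it has all three properties. If an admissible matrix exists, then $\Theta_\kappa$ is the least value of $\beta_\D$ for admissible $\D$.
\end{definition}

Clause (2) follows from (1) and transitivity. Since $\kappa$ is regular, any small family of entries $D(i,\alpha)$ with $\alpha<\beta$ is included in a single entry $D(j,\beta)$.

\begin{definition}
\begin{enumerate}
\item $\square_{\kappa,<\kappa}$ asserts that there are nonempty small families $\mathcal C_\beta$ of clubs in $\beta$ of order type at most $\kappa$, for limit $\beta<\kappa^+$, such that $C\cap\alpha\in\mathcal C_\alpha$ whenever $C\in\mathcal C_\beta$ and $\alpha\in\acc(C)$.
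\item $\SNR(\kappa^+,\kappa)$, or \emph{strong non-reflection}, asserts that there is $f:\kappa^+\to\kappa$ such that every $\beta\in S^{\kappa^+}_\kappa$ has a club on which $f$ is strictly increasing.
\item $\mathrm R(\kappa^+,\theta)$ asserts that there is a stationary $S\subseteq\kappa^+$ such that any $\theta$ stationary subsets of $S$ reflect at a common point.
\end{enumerate}
\end{definition}

Strong non-reflection is due to D\v zamonja and Shelah \cite{ds}; see also \cite{cds}. The next lemma is standard.

\begin{lemma}\label{snr}
$\SNR(\kappa^+,\kappa)$ holds if and only if there is $f:\kappa^+\to\kappa$ such that no fiber of $f$ reflects at an ordinal of cofinality $\kappa$. It follows from $\square_{\kappa,<\kappa}$.
\end{lemma}

\begin{proof}
A club on which $f$ is strictly increasing meets each fiber at most once. Conversely, suppose that no fiber reflects at $\beta$, and let $\langle\beta_\xi\mid\xi<\kappa\rangle$ enumerate a club in $\beta$. By Fodor's Lemma, $f(\beta_\xi)\geq\xi$ for club many $\xi$. The map $\xi\mapsto f(\beta_\xi)$ is strictly increasing on its closure points in this club.

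Given a $\square_{\kappa,<\kappa}$-sequence, put $f(\alpha)=\sup\{\otp(C)\mid C\in\mathcal C_\alpha\}$ for $\alpha\in S^{\kappa^+}_{<\kappa}$. If $\cf(\beta)=\kappa$ and $C\in\mathcal C_\beta$, then $f(\alpha)\geq\otp(C\cap\alpha)$ on $\acc(C)$, so no fiber reflects at $\beta$.
\end{proof}

The following is the construction of \cite[Proposition 2.10]{lh}, carried out under a weaker hypothesis.

\begin{proposition}\label{two}
If $\SNR(\kappa^+,\kappa)$ holds, then there is an admissible $\D$ with $\beta_\D\leq\kappa^2$.
\end{proposition}

\begin{proof}
Let $f$ be a witness. Put $C_0=\emptyset$ and $C_{\beta+1}=\{\beta\}$. For limit $\beta$, let $C_\beta$ be a club in $\beta$ of order type $\cf(\beta)$. If $\cf(\beta)=\kappa$, arrange that $C_\beta\subseteq S^{\kappa^+}_{<\kappa}$ and that $f$ is strictly increasing on $C_\beta$. Let $D(j,\beta)=\emptyset$ if $\cf(\beta)<\kappa$ and $j<f(\beta)$. Otherwise, let
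\[D(j,\beta)=C_\beta\cup\bigcup_{\alpha\in C_\beta}D(j,\alpha).\]
By induction on $\beta$, this is a transitive, uniform covering matrix. In each displayed union, fewer than $\kappa$ terms are nonempty. A union of fewer than $\kappa$ sets of order type less than $\kappa^2$ has order type less than $\kappa^2$ \cite[Lemma 2.5]{lh}, so $\beta_\D\leq\kappa^2$.
\end{proof}

\begin{theorem}\label{zfc}
If $\Theta_\kappa$ is defined, then $\Theta_\kappa=\kappa^\delta$, where $\delta=2$ or $\delta\in S^{\kappa^+}_\kappa$. Moreover, $\Theta_\kappa=\kappa^2$ if and only if $\SNR(\kappa^+,\kappa)$ holds.
\end{theorem}

\begin{proof}
Let $\D$ be admissible with $\beta_\D=\Theta_\kappa$. For each $\gamma<\kappa^+$, the sets $D(j,\beta)\setminus\gamma$ form a copy of an admissible matrix. By minimality,
\begin{equation}\label{tail}
\text{for all }\tau<\Theta_\kappa\text{ and }\gamma<\kappa^+,\text{ some entry has }\otp(D(j,\beta)\setminus\gamma)\geq\tau.
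\end{equation}
Given a small sequence of ordinals below $\Theta_\kappa$, we can use \eqref{tail} to realize them in consecutive intervals and then cover all the entries used by one entry. Thus $\Theta_\kappa$ is closed under sums of length less than $\kappa$. Also $\Theta_\kappa>\kappa$, by uniformity. It follows that $\Theta_\kappa=\kappa^\delta$, where $\delta\geq2$ is a successor or has cofinality $\kappa$. By Proposition \ref{two}, it now suffices to derive $\SNR(\kappa^+,\kappa)$ when $\delta=\eta+1$.

Let $K$ be the set of limit $\alpha<\kappa^+$ such that, for every $\gamma<\alpha$, there are $j<\kappa$ and $\beta<\alpha$ with $\otp(D(j,\beta)\setminus\gamma)\geq\kappa^\eta$. By \eqref{tail}, $K$ is a club. For $\alpha\in K\cap S^{\kappa^+}_{<\kappa}$, a small set of these entries suffices for all $\gamma<\alpha$. So there is $f(\alpha)<\kappa$ such that
\[\otp(D(f(\alpha),\alpha)\setminus\gamma)\geq\kappa^\eta\quad\text{for all }\gamma<\alpha.\]
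Extend $f$ to $\kappa^+$ so that it is one-to-one on each interval disjoint from $K$.

Let $\cf(\beta)=\kappa$. If $\beta\notin\acc(K)$, then $f$ is one-to-one on a final segment of $\beta$, so no fiber reflects at $\beta$. Suppose that $\beta\in\acc(K)$ and that $f^{-1}\{i\}$ reflects at $\beta$. Choose $j\geq i$ such that $D(j,\beta)$ contains a club. Cofinally many $\alpha\in D(j,\beta)\cap K\cap S^{\kappa^+}_{<\kappa}$ have $f(\alpha)=i$, and $D(i,\alpha)\subseteq D(j,\beta)$ for each of them. Hence $\otp(D(j,\beta))\geq\kappa^\eta\cdot\kappa=\beta_\D$, a contradiction. Now apply Lemma \ref{snr}.
\end{proof}

Large entries will be produced by the following argument of Sharon and Viale \cite{sv}.

\begin{lemma}\label{capture}
Let $\E=\{E(j,\beta)\}$ be a transitive, uniform $\kappa$-covering matrix for $\kappa^+$, and let $i<\kappa$ and $\mu<\kappa^+$. Suppose that $\{\alpha\mid\zeta\in E(i,\alpha)\}$ reflects at $\mu$ for every $\zeta\in X$. Then $X$ is included in an entry of $\E$.
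\end{lemma}

\begin{proof}
Assume $X\neq\emptyset$, and choose $j\geq i$ such that $E(j,\mu)$ contains a club. For $\zeta\in X$ there is $\alpha\in E(j,\mu)$ with $\zeta\in E(i,\alpha)$. By transitivity, $\zeta\in E(j,\mu)$.
\end{proof}

\begin{proposition}\label{levy}
If $\lambda>\kappa$ is Mahlo, then $\mathrm{Coll}(\kappa,{<}\lambda)$ forces that there is no admissible matrix.
\end{proposition}

\begin{proof}
Let $G$ be generic, and let $\E\in V[G]$ be transitive and uniform. For unboundedly many $V$-inaccessible $\mu<\lambda$, we have $\E\res\mu\in V[G\res\mu]$. In this model $\mu=\kappa^+$. So there are $i<\kappa$ and an unbounded $X\subseteq\mu$ such that $\{\alpha\in S^\mu_\omega\mid\zeta\in E(i,\alpha)\}$ is stationary for all $\zeta\in X$. The rest of the forcing is countably closed and preserves these stationary sets. By Lemma \ref{capture}, some entry has order type at least $\mu$. Thus $\E$ is not normal.
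\end{proof}

\section{Generic Matrices}

From now on, $\lambda>\kappa$ is inaccessible, and either $\delta=2$ or $\delta\in S^{\kappa^+}_\kappa$. Let $\Lambda=\{\beta<\lambda\mid\cf(\beta)\geq\kappa\}$. Call $\beta$ \emph{heavy} if $\delta>2$ and $\cf(\beta)>\kappa$. Both notions are always computed in the ground model $V$.

We define a poset $\PP$ that makes $\lambda=\kappa^+$ and adds an admissible matrix. Unlike the poset of \cite{lh}, it uses small conditions. (Squares have also been forced with small conditions; see \cite{levine}.) The relation $\alpha<_j\beta$ will mean $\alpha\in D(j,\beta)$, and the \emph{rank} $s_\beta(j)$ will control the order type of $D(j,\beta)$.

\begin{definition}
A \emph{frame} $p$ consists of a small set $d^p\subseteq\lambda$, an ordinal $0<\ell^p<\kappa$, relations $<^p_j$ on $d^p$ for $j<\ell^p$, and functions $s^p_\beta:\ell^p\to\max(\delta,\kappa)$ for $\beta\in d^p$, such that:
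\begin{itemize}
\item[(F1)] each $<^p_j$ is transitive and included in the ordering of the ordinals, and these relations increase with $j$;
\item[(F2)] each $s^p_\beta$ is non-decreasing, and $s^p_\beta(0)>0$ if $\beta\in\Lambda$;
\item[(F3)] $\alpha<^p_j\beta$ implies $s^p_\alpha(j)<s^p_\beta(j)$.
\end{itemize}
We write $\alpha\leq_j\beta$ if $\alpha<_j\beta$ or $\alpha=\beta$. For frames $p$ and $q$, let $q\leq p$ if:
\begin{itemize}
\item[(O1)] $d^q\supseteq d^p$, $\ell^q\geq\ell^p$, and the relations and ranks of $q$ agree with those of $p$ on $d^p$ at levels $j<\ell^p$;
\item[(O2)] if $\ell^p\leq j<\ell^q$ and $\alpha<\beta$ are in $d^p$, then $\alpha<^q_j\beta$;
\item[(O3)] if $j<\ell^p$, $\beta\in d^p$, $\zeta\in d^q\setminus d^p$, and $\zeta<^q_j\beta$, then, with $\zeta^+=\min(d^p\setminus\zeta)$, we have $\zeta<^q_j\zeta^+\leq^q_j\beta$, and $s^q_\zeta(j)=0$ unless $\zeta^+$ is heavy.
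\end{itemize}
\end{definition}

\begin{lemma}\label{frames}
The relation $\leq$ is transitive. The union of a small descending sequence of frames is its greatest lower bound.
\end{lemma}

\begin{proof}
Only (O3) needs comment. Let $r\leq q\leq p$, and let $\zeta<^r_j\beta$, where $j<\ell^p$, $\beta\in d^p$, and $\zeta\notin d^p$. If $\zeta\in d^q$, use $q\leq p$. Otherwise let $\zeta'=\min(d^q\setminus\zeta)$, so that $\zeta<^r_j\zeta'\leq^r_j\beta$. If $\zeta'\in d^p$, use $r\leq q$. If not, then $\zeta'<^q_j\zeta^+\leq^q_j\beta$, where $\zeta^+=\min(d^p\setminus\zeta)$. In this case $\zeta^+$ is heavy, because $s^q_{\zeta'}(j)>0$ by (F3).

For the second statement, note that each instance of (O3) mentions only $j$, $\beta$, $\zeta$, and $\zeta^+$. It therefore reduces to an instance for a late enough member of the sequence.
\end{proof}

\begin{definition}
A condition in $\PP$ is a frame $p$ together with sets $x^p_\beta\subseteq\{\alpha\in d^p\mid\alpha<^p_0\beta\}$, for $\beta\in d^p\cap\Lambda$, each of which contains the supremum of each of its nonempty subsets. We let $q\leq p$ if this holds for the frames and each $x^q_\beta$ end-extends $x^p_\beta$. A condition $p$ is \emph{tight} if, for every $\beta\in d^p\cap\Lambda$, the set $d^p\cap\beta$ has a maximum and this maximum is in $x^p_\beta$.
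\end{definition}

There are three basic ways to extend a frame or a condition.
\begin{itemize}
\item[(A)] Add a new point $\beta$, unrelated to all other points, with any constant rank allowed by (F2). If $\beta\in\Lambda$, put $x_\beta=\emptyset$.
\item[(B)] Increase $\ell$. At each new level, order $d$ as a set of ordinals and give $\beta$ the rank $\tau+1+\otp(d\cap\beta)$, where $\tau$ is the supremum of all ranks used so far. These ranks are allowed because $\max(\delta,\kappa)$ has cofinality $\kappa$.
\item[(C)] For each $\beta$ in some subset of $d\cap\Lambda$, take $\gamma_\beta\in\beta\setminus\Lambda$ above all elements of $d\cap\beta$. Add $\gamma_\beta$ with rank $0$, put $\gamma_\beta<_j\beta'$ if and only if $\beta\leq_j\beta'$, and add $\gamma_\beta$ to $x_\beta$. We say that $\gamma_\beta$ is \emph{attached} to $\beta$.
\end{itemize}

\begin{lemma}\label{closed}
The tight conditions form a dense, $\kappa$-closed subset of $\PP$.
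\end{lemma}

\begin{proof}
For density, attach a successor ordinal to each $\beta\in d\cap\Lambda$. Given a small descending sequence of tight conditions, take the union of the frames and, for each $\beta$, the union $x_\beta$ of the corresponding sets. If $d\cap\beta$ has a maximum, then this lies in $x_\beta$. Otherwise, $\sup x_\beta=\sup(d\cap\beta)$ is below $\beta$ and is not in $d\cup\Lambda$, and we attach it to $\beta$. The result is a tight lower bound.
\end{proof}

For $\mu\leq\lambda$, let $\PP_\mu=\{p\in\PP\mid d^p\subseteq\mu\}$. Let $p\res\mu$ be the restriction of $p$ to $d^p\cap\mu$, with the same $\ell$. This map preserves order, and $p\leq p\res\mu$.

\begin{lemma}\label{amal}
Let $p$ and $r$ be frames with $d^r\subseteq\mu$ and $r\leq p\res\mu$, and let $y\subseteq d^r$. If $y\neq\emptyset$, assume that $\mu\in d^p$ and that the following hold for all $\alpha\in y$ and $j<\ell^p$.
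\begin{itemize}
\item[(a)] $s^r_\alpha(j)<s^p_\mu(j)$, and $s^r_\alpha(j)=0$ unless $\mu$ is heavy.
\item[(b)] If $\zeta\leq^r_j\alpha$, then either $\zeta$ is above all elements of $d^p\cap\mu$, or $\zeta\leq^r_j\alpha'<^p_j\mu$ for some $\alpha'\in d^p$.
\end{itemize}
Then there is a frame $q\leq p$ with $d^q=d^p\cup d^r$ and $q\res\mu=r$ such that $\alpha<^q_0\mu$ for all $\alpha\in y$, and $\zeta<^q_j\beta$ whenever $\zeta\in d^r$, $\beta\in d^p\setminus\mu$, and $\ell^p\leq j<\ell^q$. If $p$ and $r$ are conditions and $r\leq p\res\mu$ in $\PP$, then $q$ can be taken to be a condition below both.
\end{lemma}

\begin{proof}
Let $\ell^q=\ell^r$, and keep the relations and ranks of $p$ and $r$. For $j<\ell^p$, $\zeta\in d^r$, and $\beta\in d^p\setminus\mu$, put $\zeta<^q_j\beta$ if either
\begin{itemize}
\item[(i)] $\zeta\leq^r_j\alpha<^p_j\beta$ for some $\alpha\in d^p\cap\mu$, or
\item[(ii)] $\zeta\leq^r_j\alpha$ for some $\alpha\in y$, and $\mu\leq^p_j\beta$.
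\end{itemize}
At levels $j\geq\ell^p$, put each $\beta\in d^p\setminus\mu$ above all smaller points, and give it a rank as in (B), above all ranks in $p$ and $r$. Then $q$ is a frame, with (F3) in case (ii) following from (a).

By (b), case (ii) implies case (i) unless $\zeta$ is above all elements of $d^p\cap\mu$. This gives (O1), and (O2) is clear. For $\beta<\mu$ and in case (i), (O3) follows from $r\leq p\res\mu$. If (ii) holds and (i) fails, then $\zeta^+=\mu$, and (O3) follows from (a). For the last statement, use $x^r_\beta$ for $\beta<\mu$ and $x^p_\beta$ for $\beta\geq\mu$.
\end{proof}

\begin{corollary}\label{cc}
The map $p\mapsto p\res\mu$ is a projection onto the complete suborder $\PP_\mu$. If $\mu\in(\kappa,\lambda]$ is inaccessible, then $\PP_\mu$ is $\mu$-c.c.
\end{corollary}

\begin{proof}
The first statement is Lemma \ref{amal} with $y=\emptyset$. Given conditions $p_\beta\in\PP_\mu$ for $\beta<\mu$, Fodor's Lemma makes $p_\beta\res\beta$ constant on a stationary subset of $S^\mu_\kappa$. Choose $\beta<\beta'$ in this set with $p_\beta\in\PP_{\beta'}$. Then $p_\beta\leq p_{\beta'}\res\beta'$, so $p_\beta$ and $p_{\beta'}$ are compatible.
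\end{proof}

Let $G$ be $\PP$-generic. It yields relations $<_j$ on $\lambda$ for $j<\kappa$, and non-decreasing functions $c_\beta=\bigcup_{p\in G}s^p_\beta$ with domain $\kappa$. Put
\[D(j,\beta)=\{\alpha\mid\alpha<_j\beta\},\qquad D[j,y]=y\cup\bigcup_{\beta\in y}D(j,\beta),\]
and let $\D=\{D(j,\beta)\mid j<\kappa,\ \beta<\lambda\}$. By (F3), $c_\beta(j)=0$ implies $D(j,\beta)=\emptyset$.

\begin{lemma}\label{structure}
Let $j<\kappa$, and let $y\subseteq\lambda$ be small.
\begin{enumerate}
\item Let $p\in G$, $j<\ell^p$, $\beta\in d^p$, and $\zeta\in D(j,\beta)\setminus d^p$, and put $\zeta^+=\min(d^p\setminus\zeta)$. Then $\zeta<_j\zeta^+\leq_j\beta$, and $c_\zeta(j)=0$ unless $\zeta^+$ is heavy.
\item For each $\gamma<\lambda$, there is a small $y'\subseteq\gamma+1$ with $D[j,y]\cap(\gamma+1)=D[j,y']$.
\item If $c_\zeta(j)=0$ for all $\zeta\in D[j,y]\cap[\gamma_0,\gamma]$, then this set is small.
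\end{enumerate}
\end{lemma}

\begin{proof}
Clause (1) is (O3). For (2), take $p\in G$ with $y\cup\{\gamma\}\subseteq d^p$ and $j<\ell^p$. By (1), $y'=D[j,y]\cap(\gamma+1)\cap d^p$ works. In (3), the elements of $y'\setminus\gamma_0$ have no $<_j$-predecessors, so the set in question is included in $y'$.
\end{proof}

\begin{proposition}\label{generic}
$\PP$ adds no small sequences of ordinals. In $V[G]$, we have $\lambda=\kappa^+$ and $\kappa^{<\kappa}=\kappa$, and $\D$ is admissible with $\beta_\D\leq\kappa^\delta$.
\end{proposition}

\begin{proof}
The first statement follows from Lemma \ref{closed}. For $\beta\in\Lambda$, the set $\bigcup_{p\in G}x^p_\beta$ is a club in $\beta$ included in $D(0,\beta)$, and its proper initial segments are small. So $\beta$ has cofinality $\kappa$ in $V[G]$. With Corollary \ref{cc}, this gives $\lambda=\kappa^+$ and $\kappa^{<\kappa}=\kappa$. By (F1) and (O2), $\D$ is a transitive covering matrix. If $\beta\notin\Lambda$ is a limit ordinal, then any small club in $\beta$ is included in some $D(j,\beta)$. Thus $\D$ is uniform.

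Suppose that $\delta=2$. Given $j$ and $\beta$, take $p\in G$ with $\beta\in d^p$ and $j<\ell^p$. The points of $d^p$ cut $D(j,\beta)\setminus d^p$ into fewer than $\kappa$ convex pieces. No point is heavy, so each piece has order type at most $\kappa$ by Lemma \ref{structure}(1),(3). Hence $\otp(D(j,\beta))<\kappa^2$.

Suppose that $\delta>2$. We show by induction on $\epsilon=c_\beta(j)$ that
\[\otp(D(j,\beta))\leq\kappa^{2\cdot\epsilon+1}.\]
This suffices, as $\delta$ is a limit ordinal. Given $\gamma\in D(j,\beta)$, take $p\in G$ with $\gamma,\beta\in d^p$ and $j<\ell^p$. By Lemma \ref{structure}(1), the map $\zeta\mapsto\min(d^p\setminus\zeta)$ cuts $D(j,\beta)\cap(\gamma+1)$ into fewer than $\kappa$ convex pieces, each included in $D[j,\{\beta'\}]$ for some $\beta'<_j\beta$. By induction, each piece has order type at most $\kappa^{2\cdot\epsilon}$. So $\otp(D(j,\beta)\cap(\gamma+1))<\kappa^{2\cdot\epsilon+1}$ for every $\gamma\in D(j,\beta)$, as required.
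\end{proof}

We next describe the quotients of $\PP$. Let $\mu\in(\kappa,\lambda)$ be inaccessible, let $G_\mu$ be $\PP_\mu$-generic, and let $W=V[G_\mu]$. The results above hold with $\mu$ in place of $\lambda$. In particular, $W$ satisfies $\mu=\kappa^+$ and $\kappa^{<\kappa}=\kappa$, and it contains $\D\res\mu$ and $\langle c_\alpha\mid\alpha<\mu\rangle$. The set
\[\RR=\{p\in\PP\mid p\res\mu\in G_\mu\text{ and }\mu\in d^p\}\]
is dense in the quotient $\PP/G_\mu$, and the tight conditions are dense in $\RR$. For $p\in\RR$ and $j<\ell^p$, put
\[\gamma^p=\sup\{\alpha+1\mid\alpha\in d^p\cap\mu\},\qquad Y^p_j=D[j,\{\alpha\in d^p\mid\alpha<^p_j\mu\}].\]

\begin{definition}
Let $p\in\RR$, and let $y\subseteq\mu$ be small.
\begin{enumerate}
\item $y$ \emph{fits} $p$ if, for all $j<\ell^p$, we have $D[j,y]\cap\gamma^p\subseteq Y^p_j$, and every $\alpha\in y$ has $c_\alpha(j)<s^p_\mu(j)$ and, if $\delta=2$, $c_\alpha(j)=0$.
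\item $p$ \emph{absorbs} $y$ if $\alpha<^p_0\mu$ for all $\alpha\in y$.
\end{enumerate}
\end{definition}

Every small $y\subseteq\mu$ is absorbed by some condition, which can be taken below any given element of $G_\mu$. Indeed, choose $r\in G_\mu$ with $y\subseteq d^r$, and put $\mu$ above all of $d^r$ at all levels, with a large constant rank.

\begin{lemma}\label{lower}
In $W$, let $\langle p_\xi\mid\xi<\rho\rangle$ be a descending sequence of tight conditions in $\RR$, where $0<\rho<\kappa$, and let $y$ fit every $p_\xi$. If $\rho$ is a limit ordinal, assume that the $\gamma^{p_\xi}$ are strictly increasing and that their supremum is in $y$. Then the sequence has a lower bound in $\RR$ that absorbs $y$.
\end{lemma}

\begin{proof}
The sequence belongs to $V$. Form its union, and attach the missing suprema to the points $\beta>\mu$ as in Lemma \ref{closed}. The attached points are above $\mu$. Call the resulting frame $p$. Since $\PP_\mu$ is $\kappa$-distributive, there is $r\in G_\mu$ below every $p_\xi\res\mu$ with $y\subseteq d^r$. By Lemma \ref{frames}, $r\leq p\res\mu$ as frames. Hypotheses (a) and (b) of Lemma \ref{amal} hold because $y$ fits every $p_\xi$, so we obtain a frame $q$.

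For $\beta<\mu$, let $x^q_\beta=x^r_\beta$. For $\beta>\mu$, use the sets already constructed. Let $x^q_\mu=\bigcup_\xi x^{p_\xi}_\mu$, adding $\sup_\xi\gamma^{p_\xi}$ if $\rho$ is a limit ordinal. This addition is allowed because that supremum is in $y$. Then $q$ is as required.
\end{proof}

\section{Squares}

We now prove the conjecture, with the same bound $\kappa^2$ as in \cite[Theorem 2.20]{lh}. The proof in \cite{lh} builds a binary tree of conditions and needs $2^\gamma\geq\kappa$ for some $\gamma<\kappa$. We use a game instead, modelled on those of Veli\v ckovi\'c \cite{vel}.

\begin{theorem}\label{conj}
Let $\kappa$ be any regular uncountable cardinal, let $\lambda>\kappa$ be Mahlo, and let $\delta=2$. Then $\PP$ forces that there is an admissible matrix, that $\Theta_\kappa=\kappa^2$, and that $\square_{\kappa,<\kappa}$ fails.
\end{theorem}

\begin{proof}
By Proposition \ref{generic} and Theorem \ref{zfc}, only the last statement needs proof. Suppose that $\langle\mathcal C_\alpha\rangle$ is a $\square_{\kappa,<\kappa}$-sequence in $V[G]$. For $\alpha\in S^\lambda_\omega$, the set $U_\alpha=\bigcup\mathcal C_\alpha$ is small. Since $\PP$ is $\lambda$-c.c.\ and $\lambda$ is Mahlo, there is a $V$-inaccessible $\mu\in(\kappa,\lambda)$ with $\langle U_\alpha\mid\alpha\in S^\mu_\omega\rangle\in W=V[G\cap\PP_\mu]$. Work in $W$. Naming an element of $\mathcal C_\mu$, we obtain $p\in\RR$ and $\dot F$ such that $p$ forces $\dot F$ to be a club in $\mu$ with $\dot F\cap\alpha\subseteq U_\alpha$ for all $\alpha\in\acc(\dot F)\cap S^\mu_\omega$.

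For $k<\kappa$, consider the following game of length $\omega$. In round $n$, Player I plays $\gamma_n<\mu$. Player II replies with a tight $q_n\leq q_{n-1}$ in $\RR$, where $q_{-1}=p$, and an ordinal $\zeta_n$ such that
\[\max(\gamma_n,\gamma^{q_{n-1}})<\zeta_n<\gamma^{q_n}\qquad\text{and}\qquad q_n\Vdash\zeta_n\in\dot F.\]
Such a reply always exists. Player II wins if $\ell^{q_n}\leq k$ for all $n$. The game is closed for Player II, so it is determined.

Suppose that Player I has a winning strategy for each $k<\kappa$. Since $\mu=\kappa^+$, Player II can reply in each round to the supremum of the moves suggested by all of these strategies. Her moves then form a legal play against each strategy, and they defeat the one for $k=\sup_n\ell^{q_n}<\kappa$. So Player II has a winning strategy $\Sigma$ for some $k$.

The set $T=\{\alpha\in S^\mu_\omega\mid c_\alpha\res k\equiv0\}$ is stationary. Indeed, by (B) and (A) it meets every club from $V$, and $\PP_\mu$ is $\mu$-c.c. For a large regular $\theta$, choose $M\prec H(\theta)$ containing $\Sigma$ and $\RR$, with $\kappa<M\cap\mu=\alpha\in T$. The set of ordinals $\zeta_0$ that $\Sigma$ plays in the first round is unbounded in $\mu$ and belongs to $M$, so $\kappa$ of its elements are in $M$. Hence there is a first move $\gamma_0<\alpha$ to which $\Sigma$ replies with $\zeta_0\notin U_\alpha$.

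Let Player I continue with a sequence cofinal in $\alpha$, and let Player II follow $\Sigma$. All moves lie in $M$, so $\sup_n\zeta_n=\sup_n\gamma^{q_n}=\alpha$. As $\alpha\in T$ and $\ell^{q_n}\leq k$, the set $\{\alpha\}$ fits every $q_n$. By Lemma \ref{lower}, the $q_n$ have a lower bound. It forces that $\alpha\in\acc(\dot F)$ and $\zeta_0\in(\dot F\cap\alpha)\setminus U_\alpha$, a contradiction.
\end{proof}

Since $\PP$ adds no bounded subsets of $\kappa$, an inaccessible $\kappa$ remains inaccessible. The Mahlo cardinal is necessary, because $\square_\kappa$ holds if $\kappa^+$ is not Mahlo in $L$ \cite{jensen}.

\section{Reflection}

For the rest of the paper, $\delta\in S^{\kappa^+}_\kappa$. Fix $\mu$, $W$, and $\RR$ as in Section 3, and work in $W$. Forcing with $\RR$ destroys many stationary subsets of $S^\mu_{<\kappa}$. We give a criterion under which a set survives.

For $\alpha\in S^\mu_{<\kappa}$, let $y_\alpha$ consist of $\alpha$ together with a club in $\alpha$ of order type $\cf(\alpha)$. We take the sequence of these sets in $V$. For small $y\subseteq\mu$, put $b_y(j)=\sup\{c_\alpha(j)+1\mid\alpha\in y\}$, which is less than $\delta$.

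\begin{definition}
A \emph{profile} is a sequence $\sigma=\langle(b_j,Z_j)\mid j<\kappa\rangle$ with $b_j<\delta$ and $Z_j\subseteq\mu$. Profiles are ordered coordinatewise by $\leq$ and $\subseteq$. The profile of a small set $y$ is $\sigma_y=\langle(b_y(j),D[j,y])\mid j<\kappa\rangle$.

We say that $\sigma$ \emph{supports} $S\subseteq S^\mu_{<\kappa}$ if, for all $\ell<\kappa$ and $\gamma<\mu$, stationarily many $\alpha\in S$ satisfy
\[b_{y_\alpha}(j)\leq b_j\quad\text{and}\quad D[j,y_\alpha]\cap\gamma\subseteq Z_j\qquad\text{for all }j<\ell.\]
\end{definition}

If $\sigma$ supports $S$, then so does every larger profile.

Fix a large regular $\theta$. A \emph{chain} is a continuous $\in$-increasing sequence $\langle M_\eta\mid\eta<\mu\rangle$ of elementary submodels of $H(\theta)$ of size $\kappa$ such that $\kappa+1\subseteq M_0$, each $M_{\eta+1}$ is closed under small sequences, and $M_0$ contains $\delta$, $\RR$, $G_\mu$, and $\langle y_\alpha\rangle$. \emph{Its club} is $K=\{\eta<\mu\mid M_\eta\cap\mu=\eta\}$. Chains exist, with any further parameter in $M_0$, because $\kappa^{<\kappa}=\kappa$. The next two lemmas refer to an arbitrary chain.

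\begin{lemma}\label{gap}
Let $\beta\in K$, and let $A\subseteq M_\beta$ have size less than $\cf(\beta)$. Let $y\subseteq\mu$ be small, and let $\ell<\kappa$. Then there is $\eta<\beta$ such that $N=M_{\eta+1}$ includes $A$ and contains both $b_y\res\ell$ and $\langle D[j,y]\cap N\mid j<\ell\rangle$.
\end{lemma}

\begin{proof}
Write $\mu_\eta=M_\eta\cap\mu$, and choose $\eta_0<\beta$ with $A\subseteq M_{\eta_0}$. By elementarity, $\eta_0+\kappa^\delta<\beta$. The set $D[\ell,y]$ is included in an entry of $\D\res\mu$, so its order type is less than $\kappa^\delta$. It therefore misses $[\mu_\eta,\mu_{\eta+1})$ for some $\eta\in[\eta_0,\eta_0+\kappa^\delta)$. Put $N=M_{\eta+1}$. By Lemma \ref{structure}(2), for $j<\ell$ we have
\[D[j,y]\cap N=D[j,y]\cap(\mu_\eta+1)=D[j,y'_j]\]
for some small $y'_j\subseteq\mu_\eta+1$. Since $N$ is closed under small sequences, it contains $\langle y'_j\mid j<\ell\rangle$ and $b_y\res\ell$.
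\end{proof}

\begin{lemma}\label{support}
Let $\beta\leq\alpha$ be in $K$, and suppose that $\alpha\in S\subseteq S^\mu_{<\kappa}$ and $S\in M_\beta$. Then $\langle(b_{y_\alpha}(j),D[j,y_\alpha]\cap\beta)\mid j<\kappa\rangle$ supports $S$.
\end{lemma}

\begin{proof}
Fix $\ell<\kappa$. Apply Lemma \ref{gap} to $y_\alpha$ and $A=\{S\}$, and let $Z_j=D[j,y_\alpha]\cap N$. For $\gamma<\mu$, let $T_\gamma$ be the set of $\alpha'\in S$ such that $b_{y_{\alpha'}}\res\ell=b_{y_\alpha}\res\ell$ and $D[j,y_{\alpha'}]\cap\gamma\subseteq Z_j$ for all $j<\ell$. The sequence $\langle T_\gamma\mid\gamma<\mu\rangle$ is in $N$. If $\gamma\in N\cap\mu$, then $\alpha\in T_\gamma$. As $\alpha$ belongs to every club in $N$, this $T_\gamma$ is stationary. By elementarity, every $T_\gamma$ is stationary. Finally, $Z_j\subseteq D[j,y_\alpha]\cap\beta$.
\end{proof}

\begin{lemma}\label{preserve}
If $p\in\RR$ absorbs $z$ and $\sigma_z$ supports $S$, then $p$ forces that $S$ is stationary in $\mu$.
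\end{lemma}

\begin{proof}
Let $q_0\leq p$ be tight, and let $\dot C$ name a club in $\mu$. Since $q_0$ absorbs $z$, we have $b_z(j)\leq s^{q_0}_\mu(j)$ and $D[j,z]\subseteq Y^{q_0}_j$ for $j<\ell^{q_0}$. So $y_\alpha$ fits $q_0$ for stationarily many $\alpha\in S$. Take a chain with $q_0,\dot C\in M_0$, and choose such an $\alpha$ in its club. Put $y=y_\alpha$ and $\nu=\cf(\alpha)$.

We build a descending sequence $\langle q_\xi\mid\xi<\nu\rangle$ of tight conditions in $\RR\cap M_\alpha$, each of which is fitted by $y$. For $0<\xi<\nu$ we also choose $\gamma_\xi\in y\cap\alpha$, above $\gamma^{q_{\xi'}}$ for all $\xi'<\xi$, and arrange that $q_\xi$ forces some ordinal in $(\gamma_\xi,\gamma^{q_\xi})$ into $\dot C$. Since $y$ is closed, the supremum of the earlier $\gamma^{q_{\xi'}}$ will lie in $y$ at every limit stage.

At stage $\xi$, choose $\gamma_\xi$ as described. By Lemma \ref{lower}, the earlier conditions have a lower bound $q^*$ that absorbs $y$. Extending $q^*$, we may assume that it is tight and forces some ordinal in $(\gamma_\xi,\gamma^{q^*})$ into $\dot C$. Apply Lemma \ref{gap} with $\beta=\alpha$, $\ell=\ell^{q^*}$, and $A=\{q_{\xi'}\mid\xi'<\xi\}\cup\{\gamma_\xi\}$. Put $Z_j=D[j,y]\cap N$. Then $q^*$ has the following properties as the value of $q$:
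\begin{itemize}
\item $q\in\RR$ is a tight lower bound for $\langle q_{\xi'}\mid\xi'<\xi\rangle$;
\item $q$ forces some ordinal in $(\gamma_\xi,\gamma^q)$ into $\dot C$;
\item $\ell^q=\ell$, $s^q_\mu=s^{q^*}_\mu$, and $Z_j\subseteq Y^q_j$ for all $j<\ell$.
\end{itemize}
All parameters here, including the small sequence $s^{q^*}_\mu$, belong to $N$. So we can choose $q_\xi\in N$ with these properties. Since $\gamma^{q_\xi}\in N$, we have $D[j,y]\cap\gamma^{q_\xi}\subseteq Z_j\subseteq Y^{q_\xi}_j$. Since $q^*$ absorbs $y$, we have $b_y(j)\leq s^{q_\xi}_\mu(j)$ for $j<\ell$. Thus $y$ fits $q_\xi$.

The $\gamma_\xi$ form an increasing $\nu$-sequence in $y\cap\alpha$, so they are cofinal in $\alpha$. By Lemma \ref{lower}, the whole sequence has a lower bound, and this forces $\alpha\in\dot C\cap S$.
\end{proof}

The next proof follows Baumgartner's argument for the L\'evy collapse \cite{baum}, with Lemma \ref{preserve} replacing the closure of the quotient.

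\begin{theorem}\label{refl}
Let $\lambda>\kappa$ be weakly compact, and let $\delta\in S^{\kappa^+}_\kappa$. Then $\PP$ forces that there is an admissible matrix and that every small family of stationary subsets of $S^{\kappa^+}_{<\kappa}$ reflects at a common point of cofinality $\kappa$.
\end{theorem}

\begin{proof}
Let $\rho<\kappa$, and let $p$ force that $\dot S_\xi\subseteq S^\lambda_{<\kappa}$ is stationary for each $\xi<\rho$. By the chain condition, it is enough to test stationarity against clubs from $V$, so this is a $\Pi^1_1$ statement over $V_\lambda$ about $\PP$ and the names. Hence there is an inaccessible $\mu\in(\kappa,\lambda)$ such that $p\in\PP_\mu$, each $\dot S_\xi\cap\mu$ is a $\PP_\mu$-name, and $p$ forces in $\PP_\mu$ that these sets are stationary.

Let $G_\mu$ contain $p$, and let $S_\xi\in W$ be the interpretation of $\dot S_\xi\cap\mu$. Take a chain with every $S_\xi$ in $M_0$, choose $\alpha_\xi\in S_\xi\cap K$, and put $z=\bigcup_{\xi<\rho}y_{\alpha_\xi}$. By Lemma \ref{support}, $\sigma_z$ supports every $S_\xi$. Some $q\leq p$ in $\RR$ absorbs $z$, and by Lemma \ref{preserve} it forces every $S_\xi$ to be stationary in $\mu$. Since $p$ was arbitrary and $\mu\in\Lambda$, the theorem follows.
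\end{proof}

Thus an admissible matrix is consistent with $\mathrm R(\kappa^+,\theta)$ for all $\theta<\kappa$, although it refutes $\mathrm R(\kappa^+,\kappa)$. The weakly compact cardinal is necessary: $\mathrm R(\kappa^+,2)$ refutes $\square(\kappa^+)$ by \cite[Proposition 3.1]{lh}, and $\square(\kappa^+)$ holds if $\kappa^+$ is not weakly compact in $L$ \cite{tod}. By Theorem \ref{zfc} and Lemma \ref{snr}, the conclusion of Theorem \ref{refl} implies $\Theta_\kappa\geq\kappa^\kappa$. The case $\delta=\kappa$ attains this bound.

\section{Order Types}

It remains to show that no admissible matrix in $V[G]$ has a smaller bound than the generic one. We will find a single profile that supports enough sets for Lemma \ref{capture} to produce a long entry.

\begin{theorem}\label{spectrum}
Let $\lambda>\kappa$ be Mahlo, and let $\delta\in S^{\kappa^+}_\kappa$. Then $\PP$ forces that $\Theta_\kappa=\kappa^\delta$. In particular, it forces the failure of $\SNR(\kappa^+,\kappa)$ and of $\square_{\kappa,<\kappa}$.
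\end{theorem}

\begin{proof}
The last sentence follows from the first by Theorem \ref{zfc} and Lemma \ref{snr}. Let $p_0$ force that $\dot\E$ is a transitive, uniform covering matrix. By Proposition \ref{generic}, it suffices to find, for each $\epsilon<\delta$, a generic filter containing $p_0$ for which $\dot\E$ has an entry of order type at least $\kappa^\epsilon$. Choose an inaccessible $\mu\in(\kappa,\lambda)$ such that $p_0\in\PP_\mu$ and $\dot\E\res\mu$ is a $\PP_\mu$-name. Let $G_\mu$ contain $p_0$, and work in $W$.

Take a chain $\langle M_\eta\rangle$ with $\E\res\mu\in M_0$, and let $K$ be its club. Take a second chain whose first model contains $\E\res\mu$ and $K$, and let $K^*$ be its club. Since $\PP_\mu$ is $\mu$-c.c., there is $\beta^*\in K^*$ whose cofinality in $V$ is $\kappa$. Then $\beta^*\in\acc(K)$, and $\beta^*$ is not heavy. Choose $\alpha^*\in K\cap S^\mu_{<\kappa}$ above $\beta^*$, and put $y^*=y_{\alpha^*}$. Some $E(j,\beta^*)$ is unbounded in $\beta^*$, so we can fix $i<\kappa$ such that $E(i,\alpha^*)\cap\beta^*$ is unbounded in $\beta^*$. For $\zeta<\mu$, let
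\[S_\zeta=\{\alpha\in S^\mu_{<\kappa}\mid\zeta\in E(i,\alpha)\}.\]
For small $y,z\subseteq\mu$ and $\ell<\kappa$, let $\sigma(y,z,\ell)$ be the profile that agrees with $\sigma_{y^*\cup y}$ below $\ell$ and with $\sigma_{y^*\cup y\cup z}$ from $\ell$ on. Put
\[X(y,z,\ell)=\{\zeta<\mu\mid\sigma(y,z,\ell)\text{ supports }S_\zeta\}.\]

\begin{claim}\label{claim}
For all $\epsilon<\delta$, $\ell<\kappa$, and $\gamma<\mu$, there are small $y,z\subseteq\mu$ such that:
\begin{enumerate}
\item $c_\alpha(j)\leq\epsilon$ for all $\alpha\in y$ and $j<\ell$;
\item $D[j,y]\cap\gamma=\emptyset$ for all $j<\ell$;
\item $\otp(X(y,z,\ell)\setminus\gamma)\geq\kappa^\epsilon$.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $\epsilon$.

\textbf{Case 1: $\epsilon=0$.} Take $r\in G_\mu$ with $y^*\cup\{\beta^*\}\subseteq d^r$ and $\ell<\ell^r$, and take $\gamma_1<\beta^*$ above $d^r\cap\beta^*$. Since $\beta^*$ is not heavy, Lemma \ref{structure}(1) gives $c_\zeta(\ell)=0$ for all $\zeta\in D[\ell,y^*]\cap[\gamma_1,\beta^*)$. Apply Lemma \ref{gap} to the second chain, with $\beta^*$, $y^*$, and $A=\{\gamma_1\}$. Put $Z_j=D[j,y^*]\cap N$ for $j<\ell$. Consider the following statement about an ordinal $\gamma<\mu$.
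\begin{quote}
There are $\beta\in\acc(K)$ and $\alpha\in K\cap S^\mu_{<\kappa}$, with $\gamma<\beta<\alpha$, such that $E(i,\alpha)\cap\beta$ is unbounded in $\beta$, $b_{y_\alpha}\res\ell=b_{y^*}\res\ell$, and, for $j<\ell$, every $\zeta\in(D[j,y_\alpha]\cap\beta)\setminus Z_j$ satisfies $\zeta\geq\gamma$ and $c_\zeta\res\ell\equiv0$.
\end{quote}
Its parameters are in $N$, and $\beta^*$ and $\alpha^*$ witness it for every $\gamma\in N\cap\mu$. By elementarity, it holds for all $\gamma<\mu$.

We may assume that the given $\gamma$ is at least $N\cap\mu$. Let $\beta$ and $\alpha$ be witnesses for $\gamma$. Choose $\zeta\in E(i,\alpha)\cap[\gamma,\beta)$ and $\beta'\in K\cap(\zeta,\beta)$, and put
\[y=\bigcup_{j<\ell}\bigl(D[j,y_\alpha]\cap[\gamma,\beta')\bigr),\qquad z=y_\alpha.\]
By Lemma \ref{structure}(3), $y$ is small. Its elements have rank $0$ at all levels below $\ell$, so (1) and (2) hold. We have $\alpha\in S_\zeta\in M_{\beta'}$. By Lemma \ref{support}, the profile
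\[\langle(b_{y_\alpha}(j),D[j,y_\alpha]\cap\beta')\mid j<\kappa\rangle\]
supports $S_\zeta$. This profile is below $\sigma(y,z,\ell)$. At levels $j\geq\ell$ this is clear, and at levels $j<\ell$ we have $b_{y_\alpha}(j)=b_{y^*}(j)$ and $D[j,y_\alpha]\cap\beta'\subseteq Z_j\cup y$. Hence $\zeta\in X(y,z,\ell)$, which gives (3).

\textbf{Case 2: $\epsilon>0$.} Let $p_1\in G_\mu$ force that the claim holds for all $\epsilon'<\epsilon$. We argue in $V$ that the conditions in $\PP_\mu$ forcing the claim for $(\epsilon,\ell,\gamma)$ are dense below $p_1$. Let $p\leq p_1$. We may assume that $\ell^p\geq\ell$ and $\gamma\in d^p$.

For all $r\leq p_1$ in $\PP_\mu$, $\epsilon'<\epsilon$, $\ell'<\kappa$, and $\gamma'<\mu$, there are $r'\leq r$ in $\PP_\mu$, sets $y,z\subseteq d^{r'}$, and $\gamma''\in d^{r'}$ with the following property: $r'$ forces that $y$ satisfies (1) and (2) for $(\epsilon',\ell',\gamma')$ and that
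\[\otp\bigl(X(y,z,\ell')\cap[\gamma',\gamma'')\bigr)\geq\kappa^{\epsilon'}.\]
Since $\mu$ is inaccessible, there is $\beta<\mu$ of cofinality $\kappa^+$ such that $p\in\PP_\beta$ and such that $r'$ can be found in $\PP_\beta$ whenever $r\in\PP_\beta$ and $\gamma'<\beta$. Note that $\beta$ is heavy. Obtain $p^+$ from $p$ by adding $\beta$ as in (A), with constant rank $\epsilon$. By Lemma \ref{structure}(1), $p^+$ forces that $\{\beta\}$ satisfies (1) and (2) for $(\epsilon,\ell,\gamma)$. We show that it also forces (3) for $X=X(\{\beta\},\emptyset,\ell)$.

Let $q\leq p^+$ in $\PP_\mu$, let $\epsilon'<\epsilon$, and let $\gamma'<\beta$ be above all elements of $d^q\cap\beta$. Put $\ell'=\ell^q$, and find $r'\leq q\res\beta$ in $\PP_\beta$ with $y$, $z$, and $\gamma''$ as above. Lemma \ref{amal} applies to $q$, $r'$, and $y$, with $\beta$ in place of $\mu$. Hypothesis (a) holds by (1), since $\beta$ is heavy and $\epsilon'<\epsilon\leq s^q_\beta(j)$. Hypothesis (b) holds by (2).

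The resulting condition forces that $y\subseteq D(0,\beta)$ and, using (O2), that $z\subseteq D(j,\beta)$ for all $j\geq\ell'$. It therefore forces $\sigma(y,z,\ell')\leq\sigma_{y^*\cup\{\beta\}}$, and hence $X(y,z,\ell')\subseteq X$. By density, $p^+$ forces that, for all $\epsilon'<\epsilon$ and $\gamma'<\beta$, the set $X$ includes a bounded subset of $[\gamma',\beta)$ of order type $\kappa^{\epsilon'}$. As $\beta$ has cofinality $\kappa$ in the extension,
\[\otp(X\setminus\gamma)\geq\sup_{\epsilon'<\epsilon}(\kappa^{\epsilon'}\cdot\kappa)=\kappa^\epsilon.\qedhere\]
\end{proof}

Now let $\epsilon<\delta$, and let $y$ and $z$ be given by Claim \ref{claim} with $\ell=1$ and $\gamma=0$. The profile $\sigma_{y^*\cup y\cup z}$ supports $S_\zeta$ for every $\zeta\in X(y,z,1)$. Choose $q\leq p_0$ in $\RR$ that absorbs $y^*\cup y\cup z$. By Lemma \ref{preserve}, $q$ forces all of these sets $S_\zeta$ to be stationary in $\mu$. By Lemma \ref{capture}, it forces that $X(y,z,1)$ is included in an entry of $\dot\E$. That entry has order type at least $\kappa^\epsilon$.
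\end{proof}

Theorems \ref{zfc}, \ref{conj}, and \ref{spectrum} together determine the possible values of $\Theta_\kappa$. The implications obtained are summarized below, where $\delta<\delta'$ range over $S^{\kappa^+}_\kappa$.
\begin{gather*}
\square_{\kappa,<\kappa}\ \Longrightarrow\ \SNR(\kappa^+,\kappa)\ \Longleftrightarrow\ \Theta_\kappa=\kappa^2\ \Longrightarrow\ \Theta_\kappa\leq\kappa^\delta\ \Longrightarrow\ \Theta_\kappa\leq\kappa^{\delta'}\\
\Longrightarrow\ \text{there is an admissible matrix}\ \Longrightarrow\ \neg\mathrm R(\kappa^+,\kappa).
\end{gather*}
Relative to a Mahlo cardinal above $\kappa$, none of the one-way arrows reverses. For the last arrow, apply Proposition \ref{levy} in $L$ to the least Mahlo cardinal above $\kappa$. This cardinal is not weakly compact in $L$, so $\square(\kappa^+)$ holds in the extension and $\mathrm R(\kappa^+,\kappa)$ fails there.

\begin{thebibliography}{99}

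\bibitem{baum} J.~E. Baumgartner, \emph{A new class of order types}, Ann. Math. Logic 9 (1976), 187--222.

\bibitem{cds} J.~Cummings, M.~D\v zamonja, and S.~Shelah, \emph{A consistency result on weak reflection}, Fund. Math. 148 (1995), 91--100.

\bibitem{cfm} J.~Cummings, M.~Foreman, and M.~Magidor, \emph{Squares, scales and stationary reflection}, J. Math. Log. 1 (2001), 35--98.

\bibitem{ds} M.~D\v zamonja and S.~Shelah, \emph{Saturated filters at successors of singulars, weak reflection and yet another weak club principle}, Ann. Pure Appl. Logic 79 (1996), 289--316.

\bibitem{hlh} Y.~Hayut and C.~Lambie-Hanson, \emph{Simultaneous stationary reflection and square sequences}, J. Math. Log. 17 (2017); arXiv:1603.05556.

\bibitem{jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{jensen} R.~B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic 4 (1972), 229--308.

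\bibitem{lh} C.~Lambie-Hanson, \emph{Squares and covering matrices}, Ann. Pure Appl. Logic 165 (2014), 673--694; arXiv:1305.3629.

\bibitem{lh2} C.~Lambie-Hanson, \emph{Covering properties and square principles}, Israel J. Math. 220 (2017), 617--648.

\bibitem{levine} M.~Levine, \emph{Unthreadability with small conditions}, arXiv:2209.12258.

\bibitem{sv} A.~Sharon and M.~Viale, \emph{Some consequences of reflection on the approachability ideal}, Trans. Amer. Math. Soc. 362 (2010), 4201--4212.

\bibitem{tod} S.~Todor\v cevi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math. 159 (1987), 261--294.

\bibitem{vel} B.~Veli\v ckovi\'c, \emph{Forcing axioms and stationary sets}, Adv. Math. 94 (1992), 256--284.

\bibitem{viale} M.~Viale, \emph{A family of covering properties}, Math. Res. Lett. 15 (2008), 221--238.

\end{thebibliography}

\end{document}
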